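\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A Fixed Chain Formula for Relative Periods and the Enhanced GKZ System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Lian and Yau that relative periods of toric B-branes on Calabi-Yau hypersurfaces solve the enhanced GKZ system. We lift the relative cycle to the graph of the equation of the brane, where its boundary lies on a divisor that does not move. The relative period then becomes the integral of a rational form over a fixed chain, and the whole system can be read off from the integrand. We also treat singular pairs, and recover the variation formulas on which the original proof was based.
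\end{abstract}

\section{Introduction}

In mirror symmetry, curve counts on a Calabi-Yau threefold are computed from periods of the holomorphic form on its mirror. For disc counts, closed cycles are replaced by chains that end on a brane \cite{AV}\cite{MW}. One way to study such integrals \cite{LMW}\cite{JS} is to take a family of hypersurfaces $X_a=\{f_a=0\}$ in a toric variety, a family of divisors $D_b=\{h_b=0\}$, and chains $\Gamma_{a,b}$ in $X_a$ with boundary on $D_b$. The corresponding relative period is
\begin{equation}\label{period}
 \Pi(a,b)=\int_{\Gamma_{a,b}}\Res_{X_a}\frac{\mu}{f_a},\qquad
 \mu=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}.
\end{equation}
For toric B-branes, where $h_b$ is a binomial, it was proposed in \cite{AHMM} that $\Pi$ solves the GKZ system of an enhanced polytope. The main theorem of Li, Lian and Yau on relative periods \cite[Proposition 5.2]{LLY} confirms this. For a closed cycle such a statement is easy \cite{Batyrev}\cite{GKZ}: one replaces the cycle by a fixed tube and differentiates the integrand. The difficulty with a relative cycle is that its boundary has to follow $D_b$.

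The moving boundary has been dealt with in several ways. The proof in \cite{LLY} starts from a formula for the Gauss-Manin connection on relative cohomology and a residue version of it. These give one formula for derivatives in $a$, and another, an iterated residue on $X_a\cap D_b$, for derivatives in $b$. The higher order equations involving $b$ are checked for $\pa\Pi/\pa b_j$ and then transferred to $\Pi$ by homogeneity. In \cite{AHJMMS}, following \cite{LM}\cite{LMW}, the brane is held in place by the torus action, and the resulting boundary terms are computed, with the mirror quintic as the model case. A third approach, going back to \cite{Mayr}, trades the pair for a Calabi-Yau fourfold; see \cite{Yu} for mirrors of toric threefolds. The version closest to this paper is that of Aganagic and Beem \cite{AB}. They pass to the conic bundle $\xi\eta=h_b$ over $X_a$, close up the chain by a circle fibration that collapses over its boundary, and obtain GKZ-type operators in examples from a tube around the new cycle.

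The purpose of this paper is to prove the theorem without computing any boundary term, and without building a new Calabi-Yau manifold or closing up the chain. We add one variable $t$ and put the chain on the graph $t=h_b$. Its boundary then lies on the fixed divisor $t=0$, and Leray's residue formula \cite{Leray} gives
\begin{equation}\label{key}
 (2\pi i)^2\,\Pi(a,b)=\int_Z\frac{dt\wedge\mu}{(t-h_b)\,f_a}
\end{equation}
with a chain $Z$ that is locally independent of both $a$ and $b$. The argument for closed cycles now proves all the equations together. The integrand in (\ref{key}) is the quotient of the one in \cite{AB} under $t=\xi\eta$. That a boundary on a fixed invariant divisor does not disturb the GKZ equations was shown in \cite[Proposition 2.1]{HLYZ}. Our contribution is the use of the graph to put the brane in that position.

In section 2 we prove (\ref{key}) for any moving divisor on a complex manifold, including a proof of the classical residue formula that we need. In section 3 we deduce the enhanced GKZ system in every dimension. We do this first for cycles avoiding the non-transversal points of $X_a\cap D_b$, the situation in which the proof of \cite{LLY} is carried out, and then for all relative classes. In section 4, which is not needed for the main theorem, we recover the variation formulas of \cite[Theorem 5.1]{LLY}. The $\beta$-term formula, the double residue formula for the Abel-Jacobi map and the series solutions in \cite{LLY} are separate results, which we do not revisit.

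\section{Relative Periods as Integrals over a Fixed Chain}

\subsection*{Tubes with Boundary on a Fixed Divisor}

Chains will be finite linear combinations of smooth maps from compact oriented manifolds with corners. In a smooth family of chains, the maps depend smoothly on the parameter, and faces that cancel do so throughout the family. Let $V$ be a complex manifold of dimension $m$, and $E\subset V$ a fixed reduced divisor.

\begin{lem}\label{stokes}
Let $\Phi$ be a holomorphic $m$-form on an open set $U\subset V$, and let $Z_s$, $0\leq s\leq1$, be a smooth family of $m$-chains in $U$ with $\pa Z_s\subset E$. Then $\int_{Z_0}\Phi=\int_{Z_1}\Phi$.
\end{lem}

\begin{proof}
Being holomorphic of top degree, $\Phi$ is closed and vanishes on chains contained in $E$. Apply Stokes's theorem to the chain swept out by the $Z_s$.
\end{proof}

Now let $s$ range over a small ball centered at $s_0$. Let $F_s=(F_{1,s},\dots,F_{r,s})$ be a holomorphic section of a sum of line bundles $L=L_1\oplus\cdots\oplus L_r$ on $V$, with zero set $C_s$. Let $\Phi_s$ be a meromorphic $m$-form such that $F_{1,s}\cdots F_{r,s}\Phi_s$ is holomorphic. Both are to depend holomorphically on $s$. Let $\gamma_s$ be a smooth family of $(m-r)$-chains in $C_s$ with $\pa\gamma_s\subset E$, and assume:
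\begin{itemize}
\item[$(*)$] At each point of $\gamma_{s_0}$, the $F_{j,s_0}$ and the equations of the branches of $E$ through that point are part of a coordinate system.
\end{itemize}
Near $\gamma_s$ we can then write locally $\Phi_s=\frac{dF_{1,s}}{F_{1,s}}\wedge\cdots\wedge\frac{dF_{r,s}}{F_{r,s}}\wedge\phi$ with $\phi$ holomorphic, and $\Res\Phi_s=\phi|_{C_s}$.

\begin{lem}[Leray's Formula]\label{leray}
There is an $m$-chain $Z$, with $\pa Z\subset E$ and disjoint from the divisors $F_{j,s_0}=0$, such that for all $s$ near $s_0$
$$
 (2\pi i)^r\int_{\gamma_s}\Res\Phi_s=\int_Z\Phi_s .
$$
\end{lem}

\begin{proof}
In the coordinates given by $(*)$, the vector fields $\pa/\pa F_{j,s}$ are tangent to the branches of $E$. A partition of unity patches them into a smooth bundle map $\nu_s:L\to TV$ near $\gamma_{s_0}$, again tangent to these branches, with $dF_s\circ\nu_s=\mathrm{id}$ along $C_s$. Give each $L_j$ a Hermitian metric and a unitary connection. For $p\in\gamma_s$ and small $e\in L_p$, move from $p$ for unit time with velocity $\nu_s(e)$, carrying $e$ along by parallel transport, and call the endpoint $\tau_s(e)$. Then $\tau_s(e)\in E$ if $p\in E$, and in local frames
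$$
 F_s(\tau_s(e))=e+O(|e|^2).
$$

Let $Z_s^\epsilon$ be the image under $\tau_s$ of the torus bundle $|e_1|=\cdots=|e_r|=\epsilon$ over $\gamma_s$, oriented with the fiber first. For small $\epsilon$, uniformly in $s$, this tube misses the divisors $F_{j,s}=0$ and has its boundary in $E$. By Lemma \ref{stokes}, $\int_{Z^\epsilon_s}\Phi_s$ is independent of $\epsilon$. Pull the integrand back to the unit torus bundle and let $\epsilon\to0$. Then $dF_{j,s}/F_{j,s}$ tends uniformly to $de_j/e_j$, and $\phi$ to the pullback of $\Res\Phi_s$. Integration over the fibers gives
\begin{equation}\label{tube}
 \int_{Z^\epsilon_s}\Phi_s=(2\pi i)^r\int_{\gamma_s}\Res\Phi_s .
\end{equation}
Now fix $\epsilon$. By compactness, $Z^\epsilon_{s'}$ misses the poles of $\Phi_s$ for all $s,s'$ close enough to $s_0$. So by Lemma \ref{stokes} we may replace $Z_s^\epsilon$ in (\ref{tube}) by $Z=Z^\epsilon_{s_0}$.
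\end{proof}

\subsection*{The Graph of a Moving Divisor}

Let $M$ be a complex manifold of dimension $n$. Let $X_s=\{P_s=0\}$ and $D_s=\{Q_s=0\}$, where $P_s,Q_s$ are holomorphic families of sections of two fixed line bundles. Let $\omega_s$ be a holomorphic family of meromorphic $n$-forms with $P_s\omega_s$ holomorphic. We also allow a fixed divisor $B$, which will be empty except in Corollary \ref{singular}. Let $\Gamma_s$ be a smooth family of $(n-1)$-chains in $X_s$ with $\pa\Gamma_s\subset D_s\cup B$, and assume:
\begin{itemize}
\item[(T)] The divisor $X_{s_0}+D_{s_0}+B$ is reduced with normal crossings at each point of $\Gamma_{s_0}$.
\end{itemize}
For $B=\emptyset$, this says that $X_{s_0}$ is smooth along the chain, and that the chain avoids the points where $X_{s_0}$ and $D_{s_0}$ fail to meet transversally.

Let $\pi:V\to M$ be the total space of the line bundle of which $Q_s$ is a section, and let $t$ be its fiber coordinate in a local trivialization. Put
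\begin{equation}\label{Phi}
 \Phi_s=\frac{dt}{t-Q_s}\wedge\omega_s=\frac{d(t-Q_s)}{t-Q_s}\wedge\omega_s .
\end{equation}
The two expressions agree, and do not depend on the trivialization, because $\omega_s$ has top degree on $M$. We apply Lemma \ref{leray} with
$$
 F_s=(t-Q_s,\ P_s),\qquad E=\{t=0\}\cup\pi^{-1}(B),\qquad \gamma_s=Q_s(\Gamma_s).
$$
Here $C_s$ is the graph of $Q_s$ over $X_s$. The projection $\pi$ identifies $C_s$ with $X_s$, $\gamma_s$ with $\Gamma_s$, and $\Res\Phi_s$ with $\Res_{X_s}\omega_s$. Since $Q_s$ vanishes on $D_s$, we have $\pa\gamma_s\subset E$. Finally, (T) gives $(*)$: off the zero section $t-Q_{s_0}$ serves as a fiber coordinate, and on it $dt,\,d(t-Q_{s_0})$ span the same space as $dt,\,dQ_{s_0}$. This proves

\begin{thm}[Fixed Chain Formula]\label{fixed}
Under assumption {\rm(T)}, there is an $(n+1)$-chain $Z$ in $V$, with $\pa Z\subset E$ and disjoint from $\{t=Q_{s_0}\}\cup\{P_{s_0}=0\}$, such that for all $s$ near $s_0$
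$$
 (2\pi i)^2\int_{\Gamma_s}\Res_{X_s}\omega_s=\int_Z\frac{dt}{t-Q_s}\wedge\omega_s .
$$
In particular, the relative period is holomorphic in $s$, and all its derivatives can be taken under the integral sign on the right.
\end{thm}

\section{Toric B-Branes and the Enhanced GKZ System}

\subsection*{The Enhanced Polytope}

Let $M$ be a complete toric variety of dimension $n$, with toric coordinates $x=(x_1,\dots,x_n)$. Suppose that the monomials $x^{v_i}$, where the $v_i$ are the integral points of an integral polytope $\Delta^*$, form a basis of anti-canonical sections. A toric B-brane is given by an integral vector $q$ with $\sum_i q_i=0$ which is not a relation among the $v_i$, so that $w=\sum_iq_iv_i\neq0$. Put
$$
 f_a=\sum_i a_ix^{v_i},\qquad h_b=b_0+b_1x^{w}\quad(b_0b_1\neq0),\qquad \omega_a=\frac{\mu}{f_a}.
$$
Let $X_a$ be the Calabi-Yau hypersurface defined by $f_a$, let $D_b$ be the closure of $\{h_b=0\}$, and let $Y_{a,b}=X_a\cap D_b$.

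Write $c=(a,b)$ for the list of all coefficients, and attach to each entry $c_k$ a point $m_k\in\mathbb Z^{n+2}$ by
$$
 a_i\mapsto(1;v_i;0),\qquad b_0\mapsto(1;0;1),\qquad b_1\mapsto(1;w;1).
$$
These are the points defining the enhanced polytope. Let $\hat L$ be the lattice of integral vectors $l$ with $\sum_kl_km_k=0$, and let $\hat\beta=(-1,0,\dots,0)$.

\begin{thm}[Enhanced GKZ System, \cite{LLY}]\label{main}
Let $\Gamma_{a,b}$ be a smooth family of relative $(n-1)$-cycles of $(X_a,Y_{a,b})$, lying in the smooth locus of $M$ and satisfying {\rm(T)}. Then the relative period {\rm(\ref{period})} satisfies
\begin{align}
 \Big(\prod_{l_k>0}\pa_{c_k}^{\,l_k}-\prod_{l_k<0}\pa_{c_k}^{-l_k}\Big)\Pi&=0,\qquad l\in\hat L,\label{box}\\
 \Big(\sum_k m_k\,c_k\pa_{c_k}-\hat\beta\Big)\Pi&=0.\label{euler}
\end{align}
\end{thm}

\begin{proof}
Replace $M$ by its smooth locus, and let $N$ be the polar divisor of $x^w$. Then $h_b$ is a section of $\mathcal O(N)$ with zero divisor $D_b$. By Theorem \ref{fixed}, locally in $c$,
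$$
 (2\pi i)^2\,\Pi(c)=\int_Z\Phi_c,\qquad \Phi_c=\frac{dt\wedge\mu}{(t-h_b)\,f_a},
$$
where $Z$ is a fixed chain in the total space $V$ of $\mathcal O(N)$, with $\pa Z\subset E$.

For multi-indices $\alpha,\kappa$ we have
$$
 \pa_a^\alpha\pa_b^\kappa\,\Phi_c=(-1)^{|\alpha|}\,|\alpha|!\,|\kappa|!\
 \frac{x^{\sum_i\alpha_iv_i+\kappa_1w}\ dt\wedge\mu}{(t-h_b)^{|\kappa|+1}\,f_a^{|\alpha|+1}} .
$$
This depends on $(\alpha,\kappa)$ only through the vector
$$
 \sum_k(\alpha,\kappa)_k\,m_k=\Big(|\alpha|+|\kappa|;\ \sum_i\alpha_iv_i+\kappa_1w;\ |\kappa|\Big),
$$
which is the same for the positive and negative parts of any $l\in\hat L$. So each operator in (\ref{box}) kills $\Phi_c$, and therefore $\Pi$.

For $\lambda=(\lambda_0;\lambda';\lambda_{n+1})\in(\mathbb C^*)^{n+2}$ near the identity, put
$$
 \lambda\cdot c=(\lambda^{m_k}c_k)_k,\qquad g(x,t)=\big(\lambda'x,\ t/(\lambda_0\lambda_{n+1})\big).
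$$
Substitution gives $\Phi_{\lambda\cdot c}=\lambda_0^{-1}g^*\Phi_c$. Since $N$ is torus invariant, $g$ extends to an automorphism of $V$ preserving $E$, so $\int_{gZ}\Phi_c=\int_Z\Phi_c$ by Lemma \ref{stokes}. Hence $\Pi(\lambda\cdot c)=\lambda_0^{-1}\Pi(c)$, and differentiating at $\lambda=1$ gives (\ref{euler}).
\end{proof}

\begin{rmk}
The proof does not use that $h_b$ is a binomial. It applies to any family of sections $h_b=\sum_jb_jx^{w_j}$ of a toric line bundle, with the point $(1;w_j;1)$ attached to $b_j$.
\end{rmk}

\subsection*{Singular Pairs}

The argument of \cite{LLY} begins by moving the relative cycle off the non-transversal points. We do not need to decide when this can be done, since a change of compactification achieves (T) for every class.

Allow $M$, $X_a$ and $Y_{a,b}$ to be singular. We use only that the origin is an interior point of $\Delta^*$. This is clear for reflexive $\Delta^*$, and is in any case forced by the Calabi-Yau condition: the geometric genus of a generic $X_a$ is the number of interior integral points of $\Delta^*$ \cite{Kh}, and for anti-canonical monomials the origin is the only candidate. Algebraic families of pairs are topologically locally trivial over a dense Zariski open set of parameters \cite{Verdier}, so there the homology groups below form local systems. We represent their classes by semi-algebraic chains.

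\begin{cor}\label{singular}
On a dense Zariski open set of parameters, the period of every locally constant family of classes in $H_{n-1}(X_a,Y_{a,b})$ satisfies {\rm(\ref{box})} and {\rm(\ref{euler})}. Hence so does every analytic continuation of it.
\end{cor}

\begin{proof}
Choose a smooth complete fan refining both the normal fan of $\Delta^*$ and the decomposition by the hyperplane $w^\perp$. Let $M'$ be its toric variety and $B$ the toric boundary. For generic $(a,b)$, the closures $X'_a,D'_b\subset M'$ of $\{f_a=0\}$ and $\{h_b=0\}$ are general members of base point free linear systems. By Bertini's theorem, $X_a'+D_b'+B$ has normal crossings. Along the component of $B$ with primitive ray generator $\rho$, the order of $\omega_a$ is $-1-\min_i\langle v_i,\rho\rangle$, which is nonnegative because the origin is interior. So the only pole of $\omega_a$ on $M'$ is the simple pole along $X_a'$.

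The set $U=\{x\in(\mathbb C^*)^n: f_a=0,\ h_b\neq0\}$ is open in both $X_a$ and $X'_a$. Restriction in Borel-Moore homology gives a map of local systems
$$
 H_{n-1}(X_a,Y_{a,b})\longrightarrow H^{BM}_{n-1}(U)=H_{n-1}\big(X_a',\,X_a'\cap(D_b'\cup B)\big).
$$
It sends a chain to the closure in $X'_a$ of its part in $U$. The part outside $U$ lies in a subvariety of complex dimension less than $n-1$, so the period is unchanged. By Ehresmann's theorem for normal crossing pairs, a locally constant class on the right is locally represented by a smooth family of chains, and these satisfy (T). Since $B$ is torus invariant, the proof of Theorem \ref{main} applies on $M'$ with $E=\{t=0\}\cup\pi^{-1}(B)$.
\end{proof}

\subsection*{Example: Mirror Quintic}

For the brane $q=(-1,0,0,0,0,1)$ considered in \cite{LLY}, we have
$$
 f_a=a_0+\sum_{i=1}^4a_ix_i+\frac{a_5}{x_1x_2x_3x_4},\qquad h_b=b_0+\frac{b_1}{x_1x_2x_3x_4}.
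$$
The lattice $\hat L$ is generated by $(-1,0,0,0,0,1;1,-1)$ and $(-4,1,1,1,1,0;-1,1)$. The two corresponding equations are obtained by integrating over $Z$ the identities
\begin{align*}
 \pa_{a_5}\pa_{b_0}\Phi_c=\pa_{a_0}\pa_{b_1}\Phi_c&=-\frac{dt\wedge\mu}{x_1x_2x_3x_4\,(t-h_b)^2f_a^2},\\
 \pa_{a_1}\pa_{a_2}\pa_{a_3}\pa_{a_4}\pa_{b_1}\Phi_c=\pa_{a_0}^4\pa_{b_0}\Phi_c&=\frac{24\,dt\wedge\mu}{(t-h_b)^2f_a^5}.
\end{align*}

\section{Application to Variation of Relative Periods}

We return to the setting of Theorem \ref{fixed}, with $B=\emptyset$ and $s=(z,u)$. Suppose that $P_z,\omega_z$ depend only on $z$, and $Q_u$ only on $u$. Write $\Pi(z,u)$ for the period over $\Gamma=\Gamma_{z,u}$, and $Y=X_z\cap D_u$. Let $\mathcal D_z$ be a differential operator in $z$ with $\mathcal D_z\omega_z=-d\beta_z$, where $\beta_z$ is a meromorphic $(n-1)$-form with poles only along $X_z$.

For fixed $u$, Lemma \ref{leray} with $V=M$, $E=D_u$ and $r=1$ gives $2\pi i\,\Pi=\int_T\omega_z$, where $T$ is a tube around $\Gamma$, locally independent of $z$. The boundary of $T$ is minus the tube around $\pa\Gamma$ in $D_u$. By Stokes's theorem, $2\pi i\,\mathcal D_z\Pi$ is the integral of $\beta_z$ over the latter tube. By the definition of the residue class, this is $2\pi i\int_{\pa\Gamma}\Res_Y(\beta_z|_{D_u})$.

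For the derivative in $u$, note that the form (\ref{Phi}) satisfies
$$
 \pa_u\Phi=-d\Big(\frac{\pa_uQ_u}{t-Q_u}\,\omega_z\Big).
$$
As $t=0$ on $\pa Z$, Theorem \ref{fixed} gives $(2\pi i)^2\pa_u\Pi=\int_{\pa Z}(\pa_u\log Q_u)\,\omega_z$. At $s=s_0$, which is arbitrary, $\pa Z$ is by construction a tube around $\pa\Gamma$ in the zero section $M$ for the pair of sections $(-Q_u,P_z)$. So (\ref{tube}) evaluates this integral, and we obtain

\begin{cor}[{\cite[Theorem 5.1]{LLY}}]
With the notation above,
\begin{align*}
 \pa_z\Pi&=\frac1{2\pi i}\int_T\pa_z\omega_z,\\
 \mathcal D_z\Pi&=\int_{\pa\Gamma}\Res_Y\big(\beta_z|_{D_u}\big),\\
 \pa_u\Pi&=\int_{\pa\Gamma}\Res_Y\Res_{D_u}\big((\pa_u\log Q_u)\,\omega_z\big).
\end{align*}
\end{cor}

\end{document}
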